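\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rbar}{\overline{\mathcal R}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ram}{\mathrm{ram}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
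\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The moduli space of \'etale double covers of pointed genus 5
curves is rational up to eight points and of general type from nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the moduli space $\cR_{5;n}$ of \'etale double covers of
complex curves of genus~$5$ with $n\ge1$ marked points is rational if
$n\le 8$ and of general type if $n\ge 9$. The rationality holds in
every characteristic other than~$2$. We also show that both components
of the moduli space of \'etale $(\ZZ/2)^2$-covers of complex curves of
genus~$5$ are unirational.
\end{abstract}

\section{Introduction}\label{intro}

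The Prym moduli space $\cR_g$ classifies pairs $(C,\eta)$, where $C$
is a smooth curve of genus $g$ and $\eta$ is a line bundle of order
two, or equivalently connected \'etale double covers of such curves.
It is irreducible of dimension $3g-3$. Following
\cite{CarascaRedigolo}, we write $\cR_{g;n}$ for the moduli space of
such pairs with $n$ ordered points marked on $C$.

For $g\le4$ the space $\cR_g$ is rational \cite{Catanese,Dolgachev}.
Izadi, Lo~Giudice and Sankaran \cite{ILS} proved that $\cR_5$ is
unirational. So did Verra \cite{Verra}, who obtained the same result
for the universal abelian variety over $\cA_4$. Unirationality is also
known for $\cR_6$ \cite{Donagi1} and $\cR_7$ \cite{FV7}, and $\cR_8$
and $\cR_9$ are uniruled \cite{FV7,FV9}. For large $g$, Farkas and
Ludwig \cite{FL} showed that $\cR_g$ is of general type.

Less is known about the spaces lying over $\cR_g$. The result closest
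to ours is that of Farkas and Verra \cite{FV5}, which implies that
$\cR_{6;n}$ is unirational for $n\le5$. We know of no earlier
determination of the number of marked points at which unirationality
stops, in genus $5$ or in genus~$6$.

In this paper we find the birational type of $\cR_{5;n}$ for every
$n\ge1$ (Theorem~\ref{main}): \emph{it is rational for $n\le8$ and of
general type for $n\ge9$}. We also strengthen the theorem of
\cite{ILS} in a second way (Theorem~\ref{klein}): \emph{both
components of the moduli space of genus $5$ curves with two distinct
points of order two are unirational}. In
Sections~\ref{pencils}--\ref{eight} the ground field is any
algebraically closed field $\KK$ with $2\neq0$. In
Sections~\ref{forms} and~\ref{conics} it is~$\CC$.

Our basic object is a pencil $U$ of linear maps from a
$5$-dimensional space $V$ to a $5$-dimensional quadratic space $W$.
The points $x\in\PP(V)$ for which $Ux$ is isotropic form a canonical
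curve of genus~$5$, and spinors provide a point of order two on it. A
general point of $\cR_5$ arises in this way from an essentially unique
pencil. The construction was suggested by Mukai's model of genus $9$
curves \cite{Mukai}, applied to the double cover, but we make no use
of that model. It also makes explicit the known relation between
points of order two and contact conics of the discriminant quintic
(see \cite{Donagi2}).

Once we remember the plane $Ux$, a marked point $x$ imposes three
linear conditions on the members of $U$. This deals with $n\le7$. For
$n=8$ the conditions must be dependent, and we parametrise the
dependence by a Gale transform. For $n\ge9$ we construct
pluricanonical forms in the manner of Harris and Mumford \cite{HM} and
Logan \cite{Logan}. Here we rely on \cite{FL} for a divisor class and
for the singularities of $\Rbar_g$. None of the proofs needs a
computer.

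\section{Isotropic planes and canonical curves}\label{pencils}

Projective spaces are spaces of lines, and we often use one letter for
a point and for a vector spanning it. Let $V$ and $W$ be vector spaces
of dimension~$5$, and let $q$ be a nondegenerate quadratic form on
$W$, with polar form~$b$.

We recall the isomorphism between $\SO(W)$ and the projective
symplectic group in four variables. Let $(S,\epsilon)$ be a symplectic
space of dimension~$4$. We may take
$W=\ker(\epsilon\colon\bigwedge^2S\to\KK)$, with $q$ the Pfaffian.
Then $\SO(W)$ is the subgroup of $\PGL(S)$ preserving $\epsilon$ up to
a scalar. The isotropic planes in $W$ are the subspaces
$v\wedge v^\perp$ for $v\in\PP(S)$, and the Pl\"ucker embedding of
this family is the quadratic Veronese embedding of $\PP(S)$.

A \emph{pencil} is a $2$-dimensional subspace
$U=\langle\phi_1,\phi_2\rangle$ of $\Hom(V,W)$. It defines a subscheme
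$C_U\subset\PP(V)$ by
\begin{equation}\label{net}
q(\phi_1x)=b(\phi_1x,\phi_2x)=q(\phi_2x)=0 .
\end{equation}
These three quadrics span the same space $\cN_U$ as the forms
$q\circ\phi$ with $\phi\in U$.

\begin{definition}\label{good}
The pencil $U$ is good if
\begin{itemize}
\item[(a)] $C_U$ is a smooth curve and $\dim Ux=2$ for every
$x\in C_U$;
\item[(b)] the determinant has exactly five distinct zeros on
$\PP(U)$.
\end{itemize}
\end{definition}

\begin{lemma}
The good pencils form a dense open subset $\cG$ of the
$46$-dimensional Grassmannian $\Gr(2,\Hom(V,W))$.
\end{lemma}

\begin{proof}
Both conditions are open, and (b) holds for general $U$. Let
$Z\subset\PP(W\oplus W)=\PP^9$ be defined by $q(y)=b(y,y')=q(y')=0$.
Where $y$ and $y'$ are independent these equations have independent
differentials. The rest of $Z$ has dimension~$4$. A general pair
$(\phi_1,\phi_2)$ identifies $C_U$ with the section of $Z$ by a
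general $\PP^4$, so (a) follows from Bertini's theorem.
\end{proof}

For good $U$ the curve $C=C_U$ is a canonical curve of genus~$5$. The
isotropic planes $Ux$ define a morphism $f\colon C\to\PP(S)$. Put
$L=f^*\cO(1)$ and let $M\subset S\otimes\cO_C$ be the orthogonal of
$L^{-1}$. The two descriptions of the bundle of planes $Ux$ give
\[
U\otimes\omega_C^{-1}\cong L^{-1}\otimes(M/L^{-1}).
\]
The bundle $M/L^{-1}$ is symplectic, so taking determinants gives
$L^2\cong\omega_C^2$. Thus $\eta_U=L\otimes\omega_C^{-1}$ has trivial
square, and there is an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow L^{-1}\longrightarrow M\longrightarrow
U\otimes\eta_U\longrightarrow0 .
\end{equation}

\begin{lemma}\label{noquadric}
If $U$ is good, then $f(C)$ lies on no quadric and $\eta_U$ is
nontrivial.
\end{lemma}

\begin{proof}
By (b) we can choose bases in which $\phi_1=1$ and
$\phi_2=\diag(t_0,\dots,t_4)$, with the $t_j$ distinct. Let $q_j$ be
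the value of $q$ on the $j$th basis vector. By (a), $q_j\ne0$. Let
$d\colon\Sym^2V^*\to\KK^5$ send a quadric to the list of its
coefficients of the $x_j^2$. It sends the quadrics \eqref{net} to
$(q_j)_j$, $(2q_jt_j)_j$ and $(q_jt_j^2)_j$, so it is injective on
$\cN_U$.

The ten Pl\"ucker coordinates, which are a basis for the quadrics on
$\PP(S)$, pull back to the minors $(t_j-t_i)x_ix_j$. These form a
basis of $\ker d$. They are therefore independent modulo $\cN_U$,
which proves the first assertion. In particular $S^*\to H^0(L)$ is
injective.

Suppose that $L\cong\omega_C$. Then $S^*$ is a hyperplane of $V^*$,
and the product of any two of its elements lies in $\ker d+\cN_U$. So
the images of these products under $d$ span a space of dimension at
most~$3$. But $d$ of a product of linear forms is their coordinatewise
product, and $S^*$ projects isomorphically onto some four of the five
coordinates. The span thus has dimension at least~$4$, a
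contradiction.
\end{proof}

\section{Reconstructing the pencil}\label{reconstruct}

We now have a morphism $\varrho\colon\cG\to\cR_5$ sending $U$ to
$(C_U,\eta_U)$. It is invariant under the $34$-dimensional group
$G=\PGL(V)\times\SO(W)$.

\begin{proposition}\label{torsor}
The morphism $\varrho$ is dominant, and over a dense open subset of
$\cR_5$ it is a $G$-torsor.
\end{proposition}

\begin{proof}
We recover $U$ from $(C,\eta)=(C_U,\eta_U)$. We have
$V=H^0(\omega_C)^*$ and $L=\omega_C\otimes\eta$. By
Lemma~\ref{noquadric}, $S^*=H^0(L)$ and $H^1(L)=0$. The isomorphism
$S\to S^*$ given by $\epsilon$ identifies $M$ with the kernel $M_L$ of
the evaluation map $H^0(L)\otimes\cO_C\to L$. By Serre duality
\[
\Hom(M_L,\eta)^*\cong H^1(M_L\otimes L)
=\operatorname{coker}\big(\Sym^2H^0(L)\to H^0(L^2)\big),
\]
and by Lemma~\ref{noquadric} this has dimension $12-10=2$. So the
surjection in \eqref{sequence} is the canonical map
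$M_L\to\Hom(M_L,\eta)^*\otimes\eta$. Its kernel is a subbundle
$L^{-1}\subset H^0(L)\otimes\cO_C$ depending only on $(C,\eta)$. The
inclusion of this subbundle is an element of $H^0(L)\otimes H^0(L)$,
defined up to a scalar, and this element is $\epsilon$.

Hence $(C,\eta)$ determines $\epsilon$ up to a scalar. It therefore
determines $W$ and the bundle $\ell\subset W\otimes\cO_C$ of isotropic
planes. Finally, since $\ell\cong U\otimes\omega_C^{-1}$,
\[
U=H^0(\ell\otimes\omega_C)\subset W\otimes H^0(\omega_C)=\Hom(V,W).
\]
Consequently every isomorphism
$(C_U,\eta_U)\to(C_{U'},\eta_{U'})$ is induced by an element of $G$
carrying $U$ to $U'$. This element is unique, because the curve spans
both $\PP(V)$ and $\PP(S)$.

The fibres of $\varrho$ are thus orbits with finite stabilisers. Its
image has dimension $46-34=12$, so it is dominant. The multiplication
map above has constant rank, so the reconstruction commutes with base
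change and applies also to pencils over local Artin rings. Over the
locus of curves without automorphisms the nonempty fibres are
therefore free orbits as schemes. So $\varrho$ is smooth there, and is
a $G$-torsor over its image.
\end{proof}

Let $\cJ_n$ be the variety of tuples $(U,p_1,\dots,p_n)$ with
$U\in\cG$ and $p_i\in C_U$. It is irreducible of dimension $46+n$.
From now on quotients are taken birationally, and $\sim$ between
varieties denotes birational equivalence.

\begin{corollary}\label{quotient}
$\cR_{5;n}\sim\cJ_n/G$.
\end{corollary}

\section{Curves with at most eight marked points}\label{eight}

We shall use descent in the following familiar form. Suppose that a
linear algebraic group acts \emph{generically freely} on a variety,
meaning that the general stabiliser is trivial as a scheme. Then a
dense open subset is a torsor over the quotient. An equivariant vector
bundle descends to the quotient, and there it is generically trivial.

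\begin{lemma}\label{configurations}
For $n\ge5$ the group $\SO(W)$ acts generically freely on $\PP(S)^n$,
and the quotient $\cB_n$ is rational.
\end{lemma}

\begin{proof}
Even $\PGL(S)$ acts generically freely. Consider the open subset of
$S^n$ on which $v_1,\dots,v_4$ is a basis. The functions
$\epsilon(v_i,v_j)$, for $i\le4$ and $i<j\le n$, make it an
$\Sp(S)$-torsor over an open subset of affine space. The torus
rescaling the $v_i$ acts diagonally on this affine space, so its field
of invariants is generated by a lattice of monomials.
\end{proof}

Given points $p_1,\dots,p_n\in\PP(V)$ and isotropic planes
$\ell_1,\dots,\ell_n\subset W$, let $H(p,\ell)$ be the kernel of
\begin{equation}\label{ev}
\Hom(V,W)\longrightarrow\bigoplus_{i=1}^n\Hom(p_i,W/\ell_i).
\end{equation}
At a point of $\cJ_n$ we always take $\ell_i=Up_i$, so that
$U\subset H(p,\ell)$.

\begin{lemma}\label{rank}
At a general point of $\cJ_n$, the map \eqref{ev} is surjective if
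$n\le7$, and its kernel is $U$ if $n=8$.
\end{lemma}

\begin{proof}
We use a test point at which the curve is reducible. Take
$q=y_1y_5+y_2y_4-y_3^2$ and
\[
\phi_1x=(2x_0,x_2,x_3,x_4,0),\qquad
\phi_2x=(0,x_0,-x_1,x_2,-2x_4).
\]
The quadrics \eqref{net} are
\[
x_2x_4-x_3^2,\qquad -3x_0x_4+2x_1x_3+x_2^2,\qquad x_0x_2-x_1^2 .
\]
They vanish at $p(t)=(1,t,t^2,t^3,t^4)$, where their Jacobian minor
with respect to $x_0,x_1,x_4$ is $\pm4t^7$. Choose $p_i=p(t_i)$ with
the $t_i$ distinct and nonzero. The scheme of all $(U,p_1,\dots,p_n)$
with $p_i\in C_U$ is smooth over the Grassmannian at this point, so
the point lies in the closure of $\cJ_n$. Moreover $Up(t)$ is a plane,
with equations
\begin{equation}\label{three}
y_4-t^2y_2=0,\qquad y_3+ty_2-t^3y_1=0,\qquad y_5+t^2y_4-t^3y_3=0 .
\end{equation}
By semicontinuity it is enough to check the assertions at this point.

Identify $\psi\in\Hom(V,W)$ with the vector $y(t)=\psi p(t)$ of
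polynomials of degree at most~$4$. Write $P_k$ for the space of
polynomials of degree at most $k$. The left sides of \eqref{three}
define a linear map
\[
\Phi\colon\Hom(V,W)\longrightarrow P_6\oplus P_7\oplus P_7 .
\]
If $\Phi(y)=0$, then $y_4=t^2y_2$ and $y_5=t^4(t^2y_1-2y_2)$. Hence
$\deg y_2\le2$ and $t^2y_1-2y_2$ is constant, so $y_1$ is constant too.
These two constants determine $y$. Thus $\ker\Phi=U$, and $\Phi$ is
surjective because its target has dimension~$23$.

The map \eqref{ev} is $\Phi$ followed by evaluation at
$t_1,\dots,t_n$. This evaluation is surjective for $n\le7$ and
injective for $n=8$.
\end{proof}

For $n\le7$, the spaces $H(p,\ell)$ form a vector bundle $\cH$ of rank
$25-3n$ over the open subset of $\PP(V)^n\times\PP(S)^n$ where
\eqref{ev} is surjective. A good pencil $U\subset H(p,\ell)$ has
$p_i\in C_U$ and $Up_i=\ell_i$. So Lemma~\ref{rank} gives a
$G$-equivariant birational equivalence
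\begin{equation}\label{bundle}
\cJ_n\sim\Gr(2,\cH)\qquad(n\le7).
\end{equation}

\begin{proposition}\label{middle}
$\cR_{5;n}$ is rational for $n=5,6,7$.
\end{proposition}

\begin{proof}
For $n=6$ or $7$, a unique element of $\PGL(V)$ carries general points
$p_1,\dots,p_6$ to the standard frame. Descent for $\SO(W)$ then gives
\[
\cR_{5;n}\sim\PP(V)^{n-6}\times\cB_n\times\Gr(2,25-3n).
\]
For $n=5$ we take the $p_i$ to be the coordinate points. What remains
of $G$ is $T\times\SO(W)$, with $T$ the diagonal torus. Now
$\cH=\ell_1\oplus\dots\oplus\ell_5$, each summand descends to $\cB_5$,
and $T$ acts by rescaling the summands. So
$\cR_{5;5}\sim\cB_5\times(\Gr(2,10)/T)$. The second factor is rational
because $T$ acts diagonally on a standard affine chart.
\end{proof}

For fewer points it is more convenient to let the quadric vary.

\begin{proposition}\label{few}
$\cR_{5;n}$ is rational for $1\le n\le4$.
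\end{proposition}

\begin{proof}
We first check that four general lines on the quadric
$Q=(q=0)\subset\PP(W)$ impose twelve independent conditions on
quadrics. The first two span a hyperplane $\Theta$. They are disjoint
lines on the smooth surface $Q\cap\Theta$, which the other two meet in
general points. Two such lines and two general points impose eight
independent conditions on forms of bidegree $(2,2)$. It remains to
consider quadrics containing $\Theta$, that is, linear forms. The last
two lines are skew, so they impose four independent conditions on
these.

The group $\PGL(W)$ is transitive on smooth quadrics, with stabiliser
$\SO(W)$. Hence $\cR_{5;n}\sim\cJ_n'/G'$, where
$G'=\PGL(V)\times\PGL(W)$ and $\cJ_n'$ is the irreducible variety of
tuples $(Q,U,p_1,\dots,p_n)$ obtained from $\cJ_n$ by letting $Q$ vary.
The condition $p_i\in C_U$ says that $Q$ contains the line
$\PP(Up_i)$. By \eqref{bundle}, at a general point of $\cJ_n'$ these
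are general lines of $Q$. So $\cJ_n'$ is birational to a bundle of
linear systems of quadrics, of dimension $14-3n$, over
$\Gr(2,\Hom(V,W))\times\PP(V)^n$.

The group $G'$ acts generically freely on the $50$-dimensional variety
of pairs $(U,p_1)$. Indeed, the stabiliser preserves five general
points of $\PP(U)$, so it acts trivially on $\PP(U)$. In the bases of
Lemma~\ref{noquadric} it therefore consists of pairs of equal diagonal
matrices, and these are scalar because they fix $p_1$. The quotient
$F$ is a separably unirational surface. It is rational by the theorem
of Castelnuovo and Zariski \cite{Zariski}.

The scalars in $\GL(V)\times\GL(W)$ act trivially on the vector
bundles
\[
V\otimes p_1^{-1}\qquad\text{and}\qquad
W\otimes(\det W)^{-1}\otimes(\det\ell_1)^{2},
\]
so these descend to $F$. The descents of $\PP(V)$ and $\PP(W)$ are
thus generically trivial, and
$\cR_{5;n}\sim F\times(\PP^4)^{n-1}\times\PP^{14-3n}$.
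\end{proof}

For eight general points $p_i$ and planes $\ell_i$ one expects
$H(p,\ell)$ to be too small to contain a pencil. We describe the locus
where it does contain one by means of the cokernel of \eqref{ev}.

\begin{proposition}\label{gale}
$\cR_{5;8}\sim\cB_8\times\Gr(3,5)$. In particular $\cR_{5;8}$ is
rational.
\end{proposition}

\begin{proof}
Take a general point of $\cJ_8$. By Lemma~\ref{rank} we have
$U=H(p,\ell)$, so the data $(p,\ell)$ move in a family of
dimension~$54$. Also \eqref{ev} has rank $23$. Dually, up to a scalar
there is exactly one nontrivial relation
\begin{equation}\label{relation}
\sum_{i=1}^8p_i\otimes w_i=0,\qquad w_i\in\ell_i^\perp .
\end{equation}
No $w_i$ is zero, by Lemma~\ref{rank} for seven points. Let $\Pi$ be
the span of the $w_i$ and put $r=\dim\Pi$. Since the $p_i$ span $V$,
we have $r\le3$.

We count parameters. There are $r(5-r)$ for $\Pi$ and $8(r-1)$ for the
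points $w_i\in\PP(\Pi)$. There are $8$ for the $\ell_i$, because the
isotropic planes orthogonal to a nonzero vector form a curve. Having
chosen vectors representing the $w_i$, there are $5(8-r)-1$ for a
solution of \eqref{relation} up to a scalar. The total is
$39+8r-r^2$, which is $46$, $51$, $54$ for $r=1,2,3$.

It follows that $r=3$ and that $(\Pi,w,\ell)$ moves in a family of the
full dimension $6+16+8=30$. So $\Pi$ and the $w_i\in\Pi$ are general,
and $\ell_i$ is general in one of the two rulings of the smooth
quadric surface in $\PP(w_i^\perp)$. The plane $\Pi^\perp$ contains
only two isotropic lines, so $\ell_i\cap\Pi^\perp=0$. Hence
$\Pi\cap\ell_i^\perp$ is the line spanned by $w_i$. Thus $(\Pi,\ell)$
determines the points $w_i$, and the map
\[
\cJ_8/\PGL(V)\dashrightarrow\Gr(3,W)\times\PP(S)^8,\qquad
(U,p)\longmapsto(\Pi,\ell),
\]
whose target has dimension $30$, is dominant.

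It has a rational inverse. Given $(\Pi,\ell)$, choose $w_i$ spanning
$\Pi\cap\ell_i^\perp$ and embed $\Pi^*$ in $\KK^8$ by evaluating at
the $w_i$. By \eqref{relation}, $V\cong\KK^8/\Pi^*$, with the $p_i$
corresponding to the coordinate points. This is the Gale transform
(see \cite{EP}). We then recover $U$ as $H(p,\ell)$.

These maps are $\SO(W)$-equivariant. Descending the trivial bundle
with fibre $W$ from $\PP(S)^8$ to $\cB_8$ gives the result.
\end{proof}

\section{Pluricanonical forms}\label{forms}

Now $\KK=\CC$ and $g\ge4$. We use the compactification $\Rbar_g$ and
the boundary classes of \cite[Section~1]{FL}. The classes $\delta_0$
and $\delta_h$ on $\Mbar_g$ pull back to
$\delta_0'+\delta_0''+2\delta_0^\ram$ and
$\delta_h+\delta_{g-h}+\delta_{h:g-h}$, with the repeated term omitted
if $2h=g$. The subscripts give the genera of the components on which
$\eta$ is nontrivial. Let $\Delta$ be the reduced divisor of curves
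with an elliptic tail on which $\eta$ is trivial. Its class is
$2\delta_{g-1}$. We call a class effective if some positive multiple
of it has a nonzero section.

We need the following facts from \cite{FL}.
\begin{enumerate}
\item[(F1)] (Theorem 1.5.) If $\delta_+$ is the sum of the classes
$\delta_h$ and $\delta_{h:g-h}$ with $h\geq 1$, each taken once, then
\[
K_{\Rbar_g}=13\lambda-2(\delta_0'+\delta_0'')-3\delta_0^\ram
-2\delta_+-(\delta_1+\delta_{g-1}+\delta_{1:g-1}).
\]
\item[(F2)] (Theorems 0.2 and 0.6.) For $g=5,6$ there is an effective
divisor $D$ with no boundary components, of class
\[
14\lambda-b_0'\delta_0'-b_0''\delta_0''-b_0^\ram\delta_0^\ram
-\textstyle\sum b_h\delta_h-\sum b_{h:g-h}\delta_{h:g-h},
\]
with $b_0',b_0''\ge2$, and with $b_0^\ram\ge5/2$ if $g=5$ and
$b_0^\ram\ge3$ if $g=6$. For $g=5$ it is supported on the closure of
the locus where $\eta\in C_2-C_2$. For $g=6$ it is twice the closure
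of the ramification divisor of the Prym map.
\item[(F3)] (Section 6.) A point of $\Rbar_g$ is a non-canonical
singularity if and only if the curve has an elliptic tail with $j=0$
on which $\eta$ is trivial.
\end{enumerate}

\begin{lemma}\label{effective}
The class $K_{\Rbar_g}+c\lambda-\Delta$ is effective for
$(g,c)=(5,5/3)$ and for $(g,c)=(6,1)$.
\end{lemma}

\begin{proof}
We bound the remaining coefficients of $D$ by test curves, as in
\cite[Section~1]{FL}. For $h=1,2,3$, take a general pencil of plane
cubics, of curves of bidegree $(2,3)$, or of plane quartics. It has
$\lambda=h$, and it has $d_h=12$, $20$ or $27$ nodal members. For
$h\le g/2$, attach a fixed general curve of genus $g-h$ at a base
point. The resulting curves in $\Mbar_g$ have degree $-1$ on
$\delta_h$ and cover that boundary divisor. So their lifts to
$\Rbar_g$ have non-negative intersection with $D$.

If $\eta$ is trivial on the moving component, we get
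$b_{g-h}\ge2d_h-14h\ge10$. If $\eta$ runs through the nontrivial
choices on the moving component, the lift has degree $4^h-1$. Over
each nodal member it has $2^{2h-1}-1$ points on
$\delta_0'+\delta_0''$ and $4^{h-1}$ points on $\delta_0^\ram$. Hence
\[
b_h,\ b_{h:g-h}\ \ge\
\frac{d_h\,(4^h-2+4^{h-1}b_0^\ram)}{4^h-1}-14h ,
\]
and the right side is at least $4$ in all our cases.

For $g=6$ it follows that $K_{\Rbar_6}+\lambda-\Delta-D$ is a
non-negative combination of boundary classes. For $g=5$, let $D'$ be
the pull-back of the trigonal divisor, whose class on $\Mbar_5$ is
$8\lambda-\delta_0-4\delta_1-6\delta_2$ \cite{HM}. Consider
\[
K_{\Rbar_5}+\tfrac53\lambda-\Delta-\tfrac23(D+D').
\]
The coefficient of $\lambda$ is $13+\frac53-\frac23\cdot22=0$. Those
of $\delta_0'$ and $\delta_0''$ are at least $-2+\frac23\cdot3=0$, and
that of $\delta_0^\ram$ is at least $-3+\frac23\cdot\frac92=0$. That
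of $\delta_4$ is at least $-5+\frac23\cdot14>0$, and the others are at
least $-3+\frac23\cdot8>0$.
\end{proof}

The term $-\Delta$ compensates for the non-canonical singularities.
The proof is a variant of the Reid--Tai argument used in
\cite[Section~1]{HM}.

\begin{lemma}\label{discrepancy}
If $\mu\colon B\to\Rbar_g$ is a resolution of singularities, then the
$\QQ$-divisor $K_B-\mu^*K_{\Rbar_g}+\mu^*\Delta$ has non-negative
coefficients.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of a prime divisor on $B$, and let $A(v)-1$
be its coefficient in $K_B-\mu^*K_{\Rbar_g}$. We must show that
$A(v)+v(\Delta)\ge1$. We may assume that the divisor maps into the
non-canonical locus.

Let $C$ be the stable curve underlying the image of a general point of
the divisor. Near that image $\Rbar_g$ is $\CC^{3g-3}/\Gamma$, where
the finite group $\Gamma$ comes from automorphisms of the Prym curve
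and acts linearly without quasi-reflections \cite[Section~6]{FL}. The
linear coordinates are of two kinds. There is one for each node of
$C$: it is the smoothing parameter, its square if the node cuts off an
elliptic tail, or its square root if the node is exceptional. Up to
scalars, $\Gamma$ permutes these as it permutes the nodes. The others
form the space $H^0(C^\nu,\omega^2(P))$, where $C^\nu$ is the
normalisation and $P$ is the preimage of the nodes.

Extend $v$ to a rational-valued valuation on $\CC^{3g-3}$. Its inertia
group has a generator $\gamma$ such that every eigenfunction $z$ of
$\gamma$ has eigenvalue $\exp(2\pi i\,v(z))$. For any linear
coordinates $z_j$ we have
\begin{equation}\label{age}
A(v)\ge\sum_jv(z_j),
\end{equation}
because the quotient map is \'etale in codimension one and
$\bigwedge_j dz_j/z_j$ has at most simple poles on any model. We use
eigenfunctions of $\gamma$ as coordinates. If $\gamma$ permutes $r$
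coordinates cyclically up to scalars, its eigenvalues on their span
are equally spaced on the unit circle. That span then contributes at
least $(r-1)/2$ to \eqref{age}.

An elliptic tail $E$, attached at $p$, gives two coordinates: the
square $y$ of the smoothing parameter, and a generator $s$ of
$H^0(E,\omega_E^2(p))=\omega_E^2|_p$. By (F3) we can choose $E$ with
$j=0$, with $\eta|_E$ trivial, and with $v(s)>0$. Then
$v(\Delta)\ge v(y)$. If $\gamma$ moves $E$, the orbits of $y$ and of
$s$ each contribute at least $1/2$, and we are done. So suppose that
$\gamma$ preserves $E$. It multiplies $s$ by a cube root of unity, and
hence $v(s)\ge1/3$.

Let $C'$ be the closure of $C\setminus E$, and let $\gamma$ act on
$\omega_{C'}^2|_p$ by $\exp(2\pi i\theta)$, where $0\le\theta<1$. The
smoothing parameter transforms as $\omega_E|_p\otimes\omega_{C'}|_p$,
so
\begin{equation}\label{congruence}
v(y)\equiv v(s)+\theta\pmod\ZZ .
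\end{equation}

We claim that the coordinates other than $y$ and $s$ contribute at
least $\theta$ to \eqref{age}. Assume $\theta>0$. The curve $C'$ is
semistable of genus at least~$3$, so $\omega_{C'}^2$ is globally
generated. Thus $\exp(2\pi i\theta)$ is an eigenvalue of $\gamma$ on
$H^0(C',\omega_{C'}^2)$. Quadratic residues map this space to the
permutation representation on the nodes of $C'$, and the kernel lies
in $H^0(C^\nu,\omega^2(P))$. If the eigenvalue occurs in the kernel,
the claim follows. If not, $\gamma$ has an orbit of $r\ge2$ nodes of
$C'$ with $r\theta\in\ZZ$. This orbit contributes at least
$(r-1)/2\ge(r-1)/r\ge\theta$.

We conclude that $A(v)+v(\Delta)\ge v(s)+\theta+2v(y)$. If
$v(s)+\theta\ge1$ there is nothing more to prove. Otherwise
\eqref{congruence} gives $v(y)\ge v(s)+\theta\ge1/3$, and the sum is
again at least~$1$.
\end{proof}

The marked points now absorb the multiple of $\lambda$. The
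determinants in the next proof define the divisors used by Logan
\cite{Logan}.

\begin{proposition}\label{criterion}
Suppose that $K_{\Rbar_g}+c\lambda-\Delta$ is effective for a rational
number $c\ge1$. Then $\cR_{g;n}$ has non-negative Kodaira dimension if
$n\ge cg$, and is of general type if $n>cg$.
\end{proposition}

\begin{proof}
Let $\cC^n$ be the coarse space of the $n$th fibre power of the
universal stable curve over $\Mbar_g$. Let $\omega_i$ be the relative
dualising class of the $i$th factor and put $\Omega=\sum\omega_i$. The
relative dualising class on $\cC^1$ is big \cite[Theorem~0.4]{Keel}.
Writing it as ample plus effective, and using the finite map
$\cC^n\to(\cC^1)^n$, we see that $\Omega$ is big.

For a set $I$ of $g$ indices, evaluate the Hodge bundle at the points
indexed by $I$. The determinant is a nonzero section of
$\sum_{i\in I}\omega_i-\lambda$. Averaging over $I$ shows that
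$\Omega-\frac ng\lambda$ is effective. Therefore
\[
\Omega-c\lambda=\frac{cg}{n}\Big(\Omega-\frac ng\lambda\Big)
+\Big(1-\frac{cg}{n}\Big)\Omega
\]
is effective if $n\ge cg$ and big if $n>cg$.

Choose a resolution $B$ of $\Rbar_g$ and a simple normal crossings
divisor $\Sigma\subset B$ whose complement is an open subset of
$\cR_g$ consisting of curves without automorphisms. Let $X^\circ$ be
the $n$th fibre power of the universal curve over $B\setminus\Sigma$.
Let $X$ be a smooth projective compactification of $X^\circ$ that maps
to $B$. Then $X\sim\cR_{g;n}$, and $X\setminus X^\circ$ is the
preimage of $\Sigma$.

By Lemma~\ref{discrepancy}, for sufficiently divisible $m$ there is a
nonzero section $\sigma$ of $m(K_B+c\lambda)$. For any section $\tau$
of $m(\Omega-c\lambda)$ on $\cC^n$, the product $\sigma\tau$ is an
$m$-canonical form on $X^\circ$. Since $X\dashrightarrow\cC^n$ is
dominant and generically finite, it suffices to show that $\sigma\tau$
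is regular on $X$.

Choose a smooth projective $B'$ and a generically finite surjection
$B'\to B$ such that the family of curves extends to a stable family
over $B'$, and the reduced preimage $\Sigma'$ of $\Sigma$ has simple
normal crossings. Let $h\colon Y\to B'$ be the $n$th fibre power of
that family. The pair $(Y,h^*\Sigma')$ is toroidal, hence log
canonical, and
\[
K_Y+h^*\Sigma'=h^*(K_{B'}+\Sigma')+\Omega .
\]
As a section of $m(K_B+\Sigma+c\lambda)$, the form $\sigma$ vanishes
on $m\Sigma$. Logarithmic forms pull back to logarithmic forms. So
$\sigma\tau$ pulls back to a section of $m(K_Y+h^*\Sigma')$ that
vanishes on the pull-back of $m\Sigma$. By log canonicity,
\[
\ord_w(\sigma\tau)+m\ge m\,w(\Sigma)
\]
for every divisorial valuation $w$ of $\CC(Y)$.

Under the finite extension $\CC(X)\subset\CC(Y)$ both sides are
multiplied by the ramification index, so the same inequality holds for
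prime divisors on $X$. A component of $X\setminus X^\circ$ has
$w(\Sigma)\ge1$, and hence $\ord_w(\sigma\tau)\ge0$.
\end{proof}

\section{Pairs of contact conics}\label{conics}

Let $C\subset\PP(V)$ be a general complex canonical curve of
genus~$5$, with net of quadrics $\cN$. By Dixon's theorem \cite{Dixon}
a general plane quintic is the determinant of a symmetric matrix of
linear forms. So the discriminant curve in $\PP(\cN)$ is a general
plane quintic. In particular it is smooth, and every quadric of the
net has rank at least~$4$.

By Proposition~\ref{torsor}, each point of order two on $C$ is
$\eta_U$ for some good pencil $U$ with $C_U=C$. The quadrics
$q\circ\phi$ with $\phi\in U$ form a smooth conic
$\Gamma_U\subset\PP(\cN)$. It is a contact conic of the discriminant,
which restricts to it as $(\det\phi)^2$.

\begin{lemma}\label{transverse}
If $C_U=C_{U'}=C$ and $\eta_U\ne\eta_{U'}$, then $\Gamma_U$ and
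$\Gamma_{U'}$ meet in four distinct points, none of them on the
discriminant.
\end{lemma}

\begin{proof}
Suppose first that the conics are equal. Then there is a linear
isomorphism $\phi\mapsto\phi'$ from $U$ to $U'$ with
$q\circ\phi=q\circ\phi'$, and $\phi'\phi^{-1}$ is a rational map from
$\PP(U)$ to $\Orth(W)$. At a zero of $\det\phi$, both $\ker\phi$ and
$\ker\phi'$ are the vertex of the quadric. The zero is simple, so
$\phi^{-1}$ has a simple pole whose residue has image $\ker\phi$.
Hence $\phi'\phi^{-1}$ is regular everywhere, and so constant. Then
$U'$ is a translate of $U$ under $\SO(W)$, and $\eta_U=\eta_{U'}$.

Now fix any two distinct smooth conics, and count the quintic forms
whose restrictions to them are squares $u^2$ and $u'^2$. The binary
quintics $u$ and $u'$ depend on $12$ parameters, and their
restrictions to the length $4$ intersection scheme are arbitrary. At a
point of intersection multiplicity $k$ we need
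$(u-u')(u+u')\equiv0\pmod{t^k}$, in suitable trivialisations. This
condition has codimension~$k$. The restrictions determine the quintic
up to adding a linear multiple of the product of the two conics. So
there are at most $12-4+3=11$ parameters. There are at most $10$ if
the conics are transverse and the quintic passes through a common
point.

Pairs of conics depend on $10$ parameters, and tangent pairs on $9$.
The quintic forms for which the conclusion can fail thus depend on at
most $20$ parameters. The space of all quintic forms has
dimension~$21$.
\end{proof}

In the next lemma $\CC^5$ carries the sum of squares.

\begin{lemma}\label{witt}
Let $Y=a+a'g$, where $g\in\SO(5)$, $aa'\ne0$ and $a\ne\pm a'$. Then
$E=\ker Y^t$ is isotropic. The solutions of $M^tM=Y^tY$ are exactly
the matrices $M=h(Y+N)$ with $h\in\Orth(5)$ and $N\in\Hom(\CC^5,E)$.
\end{lemma}

\begin{proof}
The spaces $E$ and $\ker Y$ have the same dimension $e$. They are the
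eigenspaces of $g$ for the distinct eigenvalues $-a'/a$ and $-a/a'$,
neither of which is $\pm1$. So $E$ is isotropic, the kernel $V_0$ of
$Y^tY$ is $E\oplus\ker Y$, and $YV_0=E$. The matrices listed are
solutions because $Y^tN=0$ and $N^tN=0$.

Conversely, let $M$ be a solution and let $V_1$ be a complement to
$V_0$. The form $Y^tY$ is nondegenerate on $V_1$. By Witt's theorem,
after multiplying $M$ by an orthogonal matrix we have $M=Y$ on $V_1$.
Now $MV_0$ is an isotropic subspace of $(YV_1)^\perp$. The latter
space is nondegenerate of dimension $2e$, and $E$ is a maximal
isotropic subspace of it. So an isometry fixing $YV_1$ pointwise moves
$MV_0$ into $E$. After this, $M-Y$ has image in $E$.
\end{proof}

\begin{proposition}\label{families}
There are three irreducible rational varieties $\cP_0,\cP_1,\cP_2$,
and families of triples $(C,\eta,\eta')$ over open subsets of them,
which together contain every triple in which $C$ is general of
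genus~$5$ and $\eta\ne\eta'$ are points of order two.
\end{proposition}

\begin{proof}
Write $\eta=\eta_U$ and $\eta'=\eta_{U'}$, and choose two of the four
points given by Lemma~\ref{transverse}. The first gives isomorphisms
$\phi\in U$ and $\phi'\in U'$ with $q\circ\phi=q\circ\phi'$.
Translating $U'$ by $\Orth(W)$, we may assume that $\phi=\phi'$. Use
this map to identify $V$ and $W$ with $\CC^5$, in such a way that $q$
is the sum of squares. The second point then gives
\[
U=\langle1,T\rangle,\qquad U'=\langle1,gT\rangle,\qquad g\in\SO(5).
\]
Put $R=T^tT$, $P=T+T^t$ and $P'=gT+(gT)^t$. Both $1,P,R$ and $1,P',R$
are bases of $\cN$. The tangent lines to the conics at the point $1$
are $\langle1,P\rangle$ and $\langle1,P'\rangle$, and they are
distinct. So there is a relation
\begin{equation}\label{riccati}
R+\alpha P+\alpha'P'+\beta=0,\qquad\alpha\alpha'\ne0 .
\end{equation}

The conics consist of the points $x^2+xyP+y^2R$ and
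$x'^2+x'y'P'+y'^2R$. At a common point other than $1$ and $R$ we may
scale so that
\[
(y^2-y'^2,\ xy,\ -x'y',\ x^2-x'^2)=(1,\alpha,\alpha',\beta).
\]
The point is determined by $z=y^2$, which satisfies
$\beta z^2-(\beta+\alpha^2-\alpha'^2)z+\alpha^2=0$. There are two such
points. So the discriminant of this equation, which is
$\big((\alpha+\alpha')^2-\beta\big)\big((\alpha-\alpha')^2-\beta\big)$,
is not zero.

Choose $a,a'$ with $(a\pm a')^2=(\alpha\pm\alpha')^2-\beta$ for both
signs. Then $aa'=\alpha\alpha'$ and $a\ne\pm a'$. Put
$X=\alpha+\alpha'g^t$ and $Y=a+a'g$, so that $X^tX-\beta=Y^tY$.
Completing the square turns \eqref{riccati} into
\[
(T+X)^t(T+X)=Y^tY .
\]
By Lemma~\ref{witt},
\begin{equation}\label{solution}
T=h(a+a'g+N)-\alpha-\alpha'g^t ,
\end{equation}
where $N$ takes values in an isotropic subspace $E$ on which $g$ acts
as $-a'/a$. Changing the signs of $h,a,a',N$ if necessary, we have
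$h\in\SO(5)$. After conjugating by $\SO(5)$, we may assume that $E$ is
a fixed isotropic subspace $E_e$ of dimension $e\in\{0,1,2\}$.

Let $\cP_e$ be the variety of all $(a,a',\alpha,\alpha',g,h,N)$ with
\[
aa'=\alpha\alpha'\ne0,\qquad g,h\in\SO(5),\qquad g|_{E_e}=-a'/a,
\qquad N\in\Hom(\CC^5,E_e).
\]
The pointwise stabiliser of $E_e$ in $\SO(5)$ is connected, and a
one-parameter subgroup of $\SO(5)$ acts on $E_e$ with weight one. So
$\cP_e$ is isomorphic to a product of connected linear groups, and is
irreducible and rational.

For any point of $\cP_e$, the matrix \eqref{solution} satisfies
\eqref{riccati} with $\beta=\alpha^2+\alpha'^2-a^2-a'^2$, because
$Y^tN=N^tN=0$. Hence $\langle1,T\rangle$ and $\langle1,gT\rangle$
define the same net. Over the open subset (possibly empty) where both
are good pencils we get a family of curves with two points of order
two. We have shown that the given triple occurs in one of these three
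families.
\end{proof}

\section{Conclusions}\label{conclusions}

Sections~\ref{eight} and~\ref{forms} together cover every positive
number of marked points.

\begin{theorem}\label{main}
For $1\le n\le8$, the moduli space $\cR_{5;n}$ is rational over every
algebraically closed field of characteristic not~$2$. For $n\ge9$ it
is of general type over $\CC$. In particular, over $\CC$ it is
unirational if and only if $n\le8$.
\end{theorem}

\begin{proof}
Rationality is given by Propositions~\ref{middle}, \ref{few}
and~\ref{gale}. By Lemma~\ref{effective} and
Proposition~\ref{criterion}, $\cR_{5;n}$ is of general type as soon as
$n>25/3$.
\end{proof}

The moduli space of complex curves with two distinct points of order
two has two irreducible components, distinguished by the Weil pairing
(see \cite{Siegel}). In genus $5$ each is a finite cover of $\cR_5$.

\begin{theorem}\label{klein}
Both components of the moduli space of complex curves of genus~$5$
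with an ordered pair of distinct points of order two are unirational.
So are both components of the moduli space of connected \'etale
$(\ZZ/2)^2$-covers of such curves.
\end{theorem}

\begin{proof}
Each component of the first space dominates $\cM_5$. By
Proposition~\ref{families} and irreducibility, it is dominated by one
of the $\cP_e$. The second space is the image of the first under
$(\eta,\eta')\mapsto\langle\eta,\eta'\rangle$.
\end{proof}

We do not know whether unirationality survives a third independent
point of order two. Finally, Section~\ref{forms} shows that the result
of Farkas and Verra in genus $6$ is sharp.

\begin{corollary}
Over $\CC$, the space $\cR_{6;n}$ is unirational if and only if
$n\le5$. It is of general type for $n\ge7$.
\end{corollary}

\begin{proof}
The fifth fibre power of the universal double cover over $\cR_6$ is
unirational \cite{FV5}, and it dominates $\cR_{6;n}$ for $n\le5$. For
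$n\ge6$, apply Lemma~\ref{effective} and Proposition~\ref{criterion}
with $c=1$.
\end{proof}

\end{document}
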